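\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}

\begin{document}

\title{Regularity and Scaling Limits of the\\ Minimal Spanning Tree in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The branches of the minimal spanning forest of $\Z^3$ are shown to satisfy both crossing hypotheses of Aizenman and Burchard. The probability that $k\ge2$ disjoint branches cross a shell with radii $r<R$ is at most $C_k(r/R)^{ck^{1/4}}$, and simultaneous crossings of many thin cylinders are exponentially unlikely. The forest therefore has subsequential scaling limits. In each of them any two points of space are joined by a H\"older continuous curve, the curve between two given points is unique, and all curves have Hausdorff dimension strictly between one and three. Results of this kind were known in the plane, where they rest on duality. The proof starts from recent theorems of Feng and of Guo, Li and Zeng on Bernoulli percolation. It shows that large clusters are locally unique as soon as crossing probabilities leave the critical window, and that long branches use only edges whose labels do not exceed that window.
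\end{abstract}

\section{Introduction}

\subsection{General framework}

Attach independent labels $U_e$, uniform in $[0,1]$, to the nearest-neighbor edges of $\Z^3$. The \emph{minimal spanning forest} $\T$ consists of the edges $e$ whose endpoints cannot be joined by a path with all labels smaller than $U_e$. It is the local limit of the minimal spanning trees of large boxes. It has no cycles, and all its components are infinite, since the lowest edge leaving any finite set belongs to $\T$. We call a finite path in $\T$ a \emph{branch}. Branches are the optimal paths of a strongly disordered medium, and simulations indicate that they are fractal \cite{CMB}. For background see \cite{CCN,LPS}.

Aizenman and Burchard \cite{AB} showed that a system of random curves has subsequential scaling limits, consisting of H\"older curves of dimension greater than one, as soon as two estimates hold uniformly over scales:
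\begin{itemize}
\item[\bf(H1)] A shell with radii $r<R$ is crossed $k$ times by a curve with probability at most $C_k(r/R)^{\lambda(k)}$, where $\lambda(k)\to\infty$.
\item[\bf(H2)] Any $k$ well separated thin cylinders are all crossed lengthwise with probability exponentially small in $k$.
\end{itemize}
The minimal spanning tree is one of their guiding examples, and they asked whether its branches have a limit in law as the mesh tends to zero.

In the plane both hypotheses were verified by Aizenman, Burchard, Newman and Wilson \cite{ABNW}. Garban, Pete and Schramm \cite{GPS} later proved full convergence for a version of the tree on the triangular lattice. Both works depend on planarity, through circuits which every crossing branch is forced to meet.

In three dimensions, scale-invariant estimates have only just become available for Bernoulli percolation at $p_c$, through the work of Feng \cite{F} and of Guo, Li and Zeng \cite{GLZ}. These do not by themselves control $\T$. The forest involves all values of the percolation parameter at once, it visits every vertex, and it is not a monotone function of the labels. Moreover, no circuit can trap a curve in space. Our purpose is to overcome these difficulties.

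Throughout, $|\cdot|$ is the supremum norm, $B(x,r)=\{y\in\Z^3:|y-x|\le r\}$, $\partial B(x,r)=\{y:|y-x|=r\}$ and $B(r)=B(0,r)$. Radii are integers, paths are self-avoiding, and diameters of paths refer to $|\cdot|$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Main results}

As in \cite{AB}, sets are \emph{well separated} if the Euclidean distance from each one to the others is at least its own Euclidean diameter.

\begin{thm}[Crossing bounds]\label{thm:cross}
There are $c,\sigma>0$ and $\varrho<1$ with the following properties.
\begin{itemize}
\item[i.] For each $k\ge2$ there is $C_k$ such that, for all $1\le r<R$,
\[
\PP\big(\text{$k$ edge-disjoint branches join $B(r)$ to $\partial B(R)$}\big)\le C_k\,(r/R)^{\lambda(k)},
\]
where $\lambda(k)=ck^{1/4}$.
\item[ii.] Consider $k$ well separated cylinders in $\R^3$, each of length at least $1$ and of cross-sectional diameter $\sigma$ times its length. The probability that each of them is traversed lengthwise by a branch is at most $\varrho^k$.
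\end{itemize}
\end{thm}

Let $\F_\delta^n$ be the set of branches of $\delta\T$ contained in $[-n,n]^3$, viewed as polygonal curves. Curves are compared in the uniform distance modulo reparametrization, and closed sets of curves in the resulting Hausdorff distance.

\begin{thm}[Scaling limit]\label{thm:limit}
Every sequence $\delta\to0$ has a subsequence along which $(\F^n_\delta)_{n\ge1}$ converges in law. Each limit $(\F^n)_{n\ge1}$ has the following properties, where $\F=\bigcup_n\F^n$.
\begin{itemize}
\item[i.] Almost surely, every curve $\mathcal C\in\F$ has H\"older parametrizations of all exponents below $1/3$. Unless it is constant,
\[
1<d_{\min}\le\dim_{\mathcal H}\mathcal C\le3-\lambda(2)<3,
\]
with $d_{\min}$ nonrandom.
\item[ii.] Almost surely, every two distinct points of $\R^3$ are the endpoints of a curve in $\F$.
\item[iii.] For fixed $x\ne y$, the curve in $\F$ from $x$ to $y$ is almost surely unique.
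\end{itemize}
\end{thm}

Behind these results is a scale-invariant form of the statement that the forest tunes itself to criticality. Call an edge \emph{$p$-open} if $U_e\le p$, write $\PP_p$ for the law of the resulting percolation, and put
\[
W_p(r,R)=\PP_p\big(B(r)\con\partial B(R)\big),\qquad \pi_p(R)=W_p(0,R).
\]
In Lemma~\ref{lem:start} we fix a large integer $K$ for which $W_{p_c}(r,Kr)<1/2$ for all $r\ge1$. The upper end of the critical window at scale $r$ is then the number $p(r)\in(p_c,1)$ given by
\begin{equation}\label{eq:pr}
W_{p(r)}(r,Kr)=\tfrac12 .
\end{equation}
A vertex $x$ splits a path through it into two parts. We say that $x$ has \emph{depth at least $s$} in the path if both parts reach distance $s$ from $x$.

\begin{thm}[Labels on long branches]\label{thm:labels}
Let $r$ be a power of $2$ and $R\ge r$. There is an event $\G(r,R)$, determined by the labels in $B(4R)$ and of probability at least $1-Ce^{-cR/r}$, on which the following holds. Whenever a vertex of $B(R)$ has depth at least $R$ in a branch, both edges of the branch at that vertex are $p(r)$-open.
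\end{thm}

\noindent{\bf Remarks.}
\emph{i.} Apart from classical facts and \cite{AB}, the proofs use two results from recent preprints, stated as Theorems~A and~B in Section~\ref{sec:crit}. The proof of Theorem~A in \cite{GLZ} calls on an annulus estimate from a companion paper, listed there as in preparation. Our theorems depend on Theorem~A, and use it only through its statement.

\emph{ii.} We do not prove that the limit is independent of the subsequence. Nor do we treat dimensions four and five, where no analogue of Theorem~A is available.

\medskip
The argument proceeds as follows. Section~\ref{sec:crit} shows that at $p_c$ any two paths of comparable size are connected with uniformly positive probability. In Section~\ref{sec:super} we deduce that at the parameter $p(r)$ large clusters are locally unique on the scale $Cr$. Theorem~\ref{thm:labels} is proved in Section~\ref{sec:labels}. There a counting observation takes the place of circuits: if the mean number of disjoint long open paths changes little between $p$ and $q>p$, then with high probability \emph{every} long $q$-open path meets a long $p$-open one. Sections~\ref{sec:cross} and~\ref{sec:limit} contain the proofs of Theorems~\ref{thm:cross} and~\ref{thm:limit}.

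\section{Connections between paths}\label{sec:crit}

\subsection{Two results on Bernoulli percolation}

\begin{thmA}[Guo, Li and Zeng {\cite[Theorem 1.1]{GLZ}}]
For bond percolation on $\Z^3$ there are $0<\kappa\le a<1$ and $K_0<\infty$ such that, for $1\le r\le R$,
\[
c\,(r/R)^a\le\frac{\pi_{p_c}(R)}{\pi_{p_c}(r)}\asymp W_{p_c}(r,R)\le C(r/R)^\kappa .
\]
Moreover, $\PP_{p_c}(0\con x\text{ in }B(K_0n))\asymp\pi_{p_c}(n)^2$ for $n\ge1$ and $n\le|x|\le2n$.
\end{thmA}

\begin{thmB}[Feng {\cite[Theorem 2]{F}}]
Consider independent bond percolation on a finite graph, with arbitrary edge probabilities in $[0,1]$. Let $A,T$ be vertex sets and let $o\notin A$ satisfy $\PP(o\con A)>0$. Then
\[
\PP(o\ncon T\mid o\con A)\le\max_\gamma\PP(\gamma\ncon T)^{1/3},
\]
where $\gamma$ ranges over the deterministic paths from $o$ to $A$, regarded as vertex sets.
\end{thmB}

We apply Theorem~B after joining a new vertex $o$ to all vertices of a set $S$ by edges of probability one. This gives, with $\gamma$ ranging over the paths from $S$ to $A$ (single vertices included),
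\begin{align}
\PP(S\con A,\ S\ncon T)&\le\max_\gamma\PP(S\cup\gamma\ncon T)^{1/3},\label{eq:F1}\\
\PP(S\con T)&\ge\tfrac13\,\PP(S\con A)\,\min_\gamma\PP(S\cup\gamma\con T).\label{eq:F2}
\end{align}
The second line uses $1-(1-u)^{1/3}\ge u/3$.

\subsection{Gluing}

Suppose that $p\ge p_c$ and that
\begin{equation}\label{eq:QM}
\pi_p(R)\ge c\,\pi_p(r)W_p(r,R)\qquad(1\le r\le R).
\end{equation}
By Theorem~A this holds for $p=p_c$. It has two consequences. First, $W_p\ge W_{p_c}$ gives $\pi_p(m)\le C(t/m)^a\pi_p(t)$ for $1\le m\le t$. Since $a<1$,
\begin{equation}\label{eq:sum}
\sum_{m=0}^{t}\pi_p(m)\le Ct\,\pi_p(t).
\end{equation}
Second, if $m=|x-y|\le h/2$, then
\begin{equation}\label{eq:pair}
\PP_p\big(x\con\partial B(x,h),\ y\con\partial B(y,h)\big)\le C\pi_p(m)\pi_p(h).
\end{equation}
Indeed, for $m\ge1$ independence bounds the left side by $\pi_p(\lfloor m/3\rfloor)^2W_p(2m,h)$, and \eqref{eq:QM} applies. The case $m=0$ is trivial.

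The next lemma is a second moment estimate of the kind used in \cite{GLZ}.

\begin{lem}\label{lem:glue}
There are $c_0>0$ and an integer $H\ge20$ such that, for all $p\ge p_c$, all $r\ge1$ and all paths $\gamma,\gamma'\subset B(3r)$ of diameter at least $r$,
\[
\PP_p\big(\gamma\con\gamma'\text{ in }B(Hr)\big)\ge c_0 .
\]
Moreover, \eqref{eq:QM}--\eqref{eq:pair} hold uniformly in $p\ge p_c$.
\end{lem}

\begin{proof}
For the first claim we may take $p=p_c$ and $r\ge100$. Choose $u\in\gamma$ and $u'\in\gamma'$ with $|u-u'|\ge r/2$, and let $n=\lfloor r/100\rfloor$. For $1\le i\le n$ pick $x_i\in\gamma$ and $y_i\in\gamma'$ with $|x_i-u|=|y_i-u'|=i$. Then $|x_i-x_k|\ge|i-k|$, and likewise for the $y_i$.

Let $Z$ count the pairs $(i,j)$ with $x_i\con y_j$ in $B(Hr)$. For large $H$, Theorem~A gives $\E Z\ge cn^2\pi_{p_c}(n)^2$. A connected pair has an arm of length $4n$ at each end. The arms of the $x_i$ lie in $B(u,5n)$, and those of the $y_j$ in the disjoint box $B(u',5n)$. By \eqref{eq:pair} and \eqref{eq:sum},
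\[
\E Z^2\le\Big(C\sum_{i,k=1}^n\pi_{p_c}(|i-k|)\,\pi_{p_c}(4n)\Big)^2\le Cn^4\pi_{p_c}(n)^4 .
\]
Hence $\PP(Z>0)\ge c_0$.

Now let $p\ge p_c$ and $R\ge Hr$, and work in $B(R)$. Let $\gamma\subset B(r)$ join $0$ to $\partial B(r)$. Every path from $\partial B(R)$ to $B(r)$ has a piece of diameter at least $r$ in $B(2r)$. Thus \eqref{eq:F2}, with $S=\partial B(R)$, $A=B(r)$ and $T=\gamma$, gives
\[
\PP_p(\gamma\con\partial B(R))\ge(c_0/3)\,W_p(r,R).
\]
A second application, with $S=\{0\}$, $A=\partial B(r)$ and $T=\partial B(R)$, gives \eqref{eq:QM}. For $R<Hr$ use $\pi_p(R)\ge\pi_p(Hr)$ and $W_p(r,Hr)\ge c$.
\end{proof}

\section{Percolation just above the critical window}\label{sec:super}

We measure how supercritical the model is at scale $\ell$ by
\[
f_p(\ell)=\max_{\gamma,\gamma'}\ \PP_p\big(\gamma\ncon\gamma'\text{ in }B(20\ell)\big),
\]
where $\gamma,\gamma'$ range over the paths in $B(10\ell)$ of diameter at least $\ell$. This quantity is nonincreasing in $p$.

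\subsection{Tubes}

An \emph{$\ell$-chain} from $\gamma$ to $\gamma'$ is a nearest-neighbor walk $z_0,\dots,z_j$ in $\ell\Z^3$ such that $B(z_0,\ell)$ meets $\gamma$ and $B(z_j,\ell)$ meets $\gamma'$. Its \emph{tube} is $\bigcup_iB(z_i,H\ell)$.

\begin{lem}\label{lem:chain}
If $z_0,\dots,z_j$ is an $\ell$-chain between two paths $\gamma,\gamma'$ of diameter at least $4\ell$, then
\[
\PP_p\Big(\gamma\ncon\gamma'\text{ in }\bigcup_iB(z_i,20\ell)\Big)\le(j+1)f_p(\ell)^{1/3}.
\]
\end{lem}

\begin{proof}
Let $S$ be a piece of $\gamma$ which starts in $B(z_0,\ell)$ and stops on reaching distance $2\ell$ from its start. Put $T_i=B(z_i,\ell)$ for $i\le j$, and let $T_{j+1}$ be a piece of $\gamma'$ in $B(z_j,2\ell)$ of diameter at least $\ell$.

If $\beta$ is a path from $S$ to a vertex $v\in T_i$, then $S\cup\beta$ is connected and has diameter at least $2\ell$. It therefore contains a path from $v$ to $\partial B(v,\ell)$ inside $B(v,\ell)$. The set $T_{i+1}$ also contains a path of diameter at least $\ell$ in $B(z_i,2\ell)$. By \eqref{eq:F1}, applied in the union of the boxes,
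\[
\PP_p(S\con T_i,\ S\ncon T_{i+1})\le f_p(\ell)^{1/3}.
\]
Since $S$ meets $T_0$, summing over $i$ proves the claim.
\end{proof}

\begin{lem}\label{lem:route}
For each $k$ there are integers $m(k),J(k)\ge4$ with the following property. Let $L=m(k)\ell$, and let $\gamma,\gamma'\subset B(10L)$ be paths of diameter at least $L$. Then there are $k$ $\ell$-chains from $\gamma$ to $\gamma'$, of at most $J(k)$ steps each, whose tubes are disjoint and contained in $B(20L)$.
\end{lem}

\begin{proof}
Put $b=40H$, $N=2k^3+2$ and $m(k)=N(b+1)$. Choose $N$ vertices of $\gamma$ at mutual distance at least $(b+1)\ell$, and round them to $\ell\Z^3$. Do the same for $\gamma'$. Call the resulting sites marks.

Partition $\ell\Z^3$ into cubic cells with $b$ sites on a side. The marks of each path lie in distinct cells. The \emph{core} of a cell consists of the sites $z$ for which $B(z,H\ell)\cap\ell\Z^3$ lies in the cell. It contains more than three quarters of the sites. By averaging over shifts of the partition, we may assume that at least $3N/2$ marks lie in cores. Each path then has more than $k^3$ such marks.

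Consider the rectangular array of cells meeting $B(11L)$, with adjacency across faces. It has more than $k$ cells on a side and lies in $B(12L)$. Delete fewer than $k$ cells. All but at most $k^3$ cells of the array belong to a coordinate plane from which nothing was deleted, and the union of these planes is connected. So the deletion does not separate the cells with core marks of $\gamma$ from those with core marks of $\gamma'$. By Menger's theorem, $k$ disjoint paths of cells join the two families.

Along each such path, walk within the core from the first mark to the center of its cell, then straight from center to center, and finally within the core to the last mark. These chains have disjoint tubes, and their lengths are bounded in terms of $k$.
\end{proof}

Fix $m=m(6)$ and $\eta_0=\frac12(J(6)+1)^{-6}$. Disjoint tubes are independent, so the two lemmas give $f_p(m\ell)\le(J(6)+1)^6f_p(\ell)^2$. By iteration,
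\begin{equation}\label{eq:boot}
f_p(\ell)\le\eta_0\quad\Longrightarrow\quad f_p(m^i\ell)\le2^{-2^i}\ \text{ for all }i\ge0 .
\end{equation}

\subsection{The first supercritical scale}

A \emph{quarter-face} of $B(h)$ is one of the $24$ images of $\{h\}\times[0,h]^2$ under the symmetries of the cube. The next lemma adapts to $p\ge p_c$ an argument of Feng \cite[Lemmas 5 and 6]{F}, in the form given in \cite[Lemma 3.2]{GLZ}.

\begin{lem}\label{lem:face}
Let $p\ge p_c$ and $1\le t\le n\le h/4$. Suppose that $\pi_p(h)\ge(1-\varepsilon)\pi_p(t)$, where $\varepsilon\le1/2$. Let $\beta\subset B(v,n)$ be a path from $v$ to $\partial B(v,n)$, and let $F$ be a quarter-face of $B(h)$. Then, except with probability $C(\varepsilon+t/n)^{1/48}$, some $x\in\beta$ is connected to $x+F$ in $B(x,h)$.
\end{lem}

\begin{proof}
Pick $x_i\in\beta$ with $|x_i-v|=i$, for $1\le i\le n$. Let $E_i=\{x_i\con\partial B(x_i,h)\}$ and $Y=\sum_i1_{E_i}$. For $|i-k|>2t$, independence gives $\PP_p(E_i\cap E_k)\le\pi_p(t)^2$. For the other pairs use \eqref{eq:pair} and \eqref{eq:sum}. The result is
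\[
\operatorname{Var}Y\le n^2\big(\pi_p(t)^2-\pi_p(h)^2\big)+Cnt\,\pi_p(t)^2\le C(\varepsilon+t/n)(\E Y)^2 .
\]

Let $D$ be the event that no $x_i$ is connected to $x_i+F$ in $B(x_i,h)$. For a decreasing event $G$ put $\Delta_i(G)=\PP_p(G)-\PP_p(G\mid E_i)$. This is nonnegative by Harris's inequality, so inclusion and exclusion gives $\Delta_i(G\cap G')\le\Delta_i(G)+\Delta_i(G')$.

Let $D_1,\dots,D_{24}$ be images of $D$ under symmetries which fix $x_i$ and carry $x_i+F$ to each of the quarter-faces. They have the same probability and the same $\Delta_i$ as $D$, and their intersection is disjoint from $E_i$. Hence
\[
\PP_p(D)^{24}\le\PP_p\Big(\bigcap_gD_g\Big)=\Delta_i\Big(\bigcap_gD_g\Big)\le24\,\Delta_i(D).
\]
Multiplying by $\PP_p(E_i)$ and summing over $i$, we obtain
\[
\PP_p(D)^{24}\,\E Y\le24\,\E\big[1_D(\E Y-Y)\big]\le24\sqrt{\operatorname{Var}Y}.\qedhere
\]
\end{proof}

The steering by quarter-faces in the next proof goes back to Grimmett and Marstrand \cite{GM}. It was combined with connection inequalities in \cite{KN,F}.

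\begin{lem}\label{lem:start}
There is an integer $K$ such that $W_{p_c}(r,Kr)<1/2$ for all $r\ge1$ and the following holds. If $W_p(r,Kr)\ge1/2$, then $f_p(\ell_0)\le\eta_0$ for some $\ell_0\in[r,Cr]$.
\end{lem}

\begin{proof}
Choose $k$ with $(1-c_0/6)^k\le\eta_0$, and let $J=J(k)$. Next choose an integer $u\ge2$ so large that the error $\varepsilon_1$ in Lemma~\ref{lem:face}, for $\varepsilon=t/n=1/u$, satisfies $J\varepsilon_1^{1/3}\le1/2$. Take $K=(Ju)^N$ with $N$ large. The first assertion then follows from Theorem~A.

If $W_p(r,Kr)\ge1/2$, then $p>p_c$, and \eqref{eq:QM} gives $\pi_p(Kr)\ge c\,\pi_p(r)$ with $c$ independent of $N$. For large $N$ there is therefore some $t=(Ju)^ir$, with $0\le i<N$, such that $\pi_p(Jut)\ge(1-1/u)\pi_p(t)$. Put $n=ut$, $h=Jn$ and $\ell_0=m(k)h$.

Let $\gamma,\gamma'$ be as in the definition of $f_p(\ell_0)$. Take one of the $k$ $h$-chains $z_0,\dots,z_j$ supplied by Lemma~\ref{lem:route}, and work inside its tube. Let $S$ be a piece of $\gamma$ which starts in $B(z_0,h)$ and stops on reaching distance $2h$ from its start. Put
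\[
T_i=B(z_i,h+in)\subset B(z_i,2h),\qquad 0\le i\le j .
\]

The union of $S$ with any path from $S$ to a vertex $v\in T_i$ contains a path $\beta\subset B(v,n)$ from $v$ to $\partial B(v,n)$. For $i<j$ choose a quarter-face $F$ on the face in the direction $z_{i+1}-z_i$. In each of the other two coordinates take the interval $[-h,0]$ if that coordinate of $v-z_i$ is nonnegative, and $[0,h]$ otherwise. Then $x+F\subset T_{i+1}$ for every $x\in\beta$. By Lemma~\ref{lem:face} and \eqref{eq:F1},
\[
\PP_p(S\con T_i,\ S\ncon T_{i+1})\le\varepsilon_1^{1/3}.
\]
It follows that $\PP_p(S\con T_j)\ge1/2$.

The union of $S$ with a path to $T_j$ contains a path of diameter at least $h$ in $B(z_j,3h)$, and so does $\gamma'$. By Lemma~\ref{lem:glue} and \eqref{eq:F2}, $\gamma$ is connected to $\gamma'$ inside the tube with probability at least $c_0/6$. The $k$ tubes are independent, so $f_p(\ell_0)\le(1-c_0/6)^k\le\eta_0$.
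\end{proof}

From now on $K$ is fixed, and $p(r)$ is defined by \eqref{eq:pr}.

\subsection{Local uniqueness}

Let $\U(L)$ be the event that $B(L)$ contains an open path of diameter at least $L$, and that any two open paths in $B(5L)$ of diameter at least $L$ are connected in $B(10L)$.

\begin{lem}\label{lem:uniq}
For $p<1$ and $\ell\ge Kr$,
\[
1-\PP_p\big(\U(100\ell)\big)\le\frac{C(\ell/r)^6}{(1-W_p(r,Kr))^2}\,f_p(\ell)^{1/27}.
\]
\end{lem}

\begin{proof}
Write $L=100\ell$, $f=f_p(\ell)$ and $w=1-W_p(r,Kr)$. All clusters and connections are taken in $B(10L)$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:any}
\PP_p(\gamma\ncon\gamma')\le Cf^{1/3}\quad\text{for paths $\gamma,\gamma'\subset B(8L)$ of diameter at least $4\ell$.}
\end{equation}
Apply the same lemma to the straight chain from $-60\ell e_1$ to $60\ell e_1$, with a transversal segment at each end. It shows that the first requirement of $\U(L)$ fails with probability at most $Cf^{1/3}$.

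\emph{Reduction to two sources.} If the second requirement fails, pick a vertex on each of the two offending paths, at mutual distance at least $L/2$. They lie in boxes $S=B(x,r)$ and $S'=B(x',r)$ with $x,x'\in r\Z^3$. There are at most $C(\ell/r)^6$ choices of $(x,x')$. Fix one. The boxes $V=B(x,10\ell)$ and $V'=B(x',10\ell)$ are disjoint and lie in $B(6L)$. Consider the events
\begin{align*}
E_0&=\{\text{one cluster joins $S$ to $\partial V$, and another joins $S'$ to $\partial V'$}\},\\
E_1&=\{S\con\partial V\text{, and a cluster which misses $S$ joins $S'$ to $\partial V'$}\},\\
E_2&=\{S\con\partial V,\ S'\con\partial V',\ S\ncon S'\}.
\end{align*}
We need to bound $\PP_p(E_0)$. Summing over the vertex sets $\mathcal K$ which meet both $S$ and $\partial V$,
\[
\PP_p(E_0)\le\sum_{\mathcal K}\PP_p(\mathcal K\text{ is a cluster})\ \PP_p(S'\con\partial V'\text{ off }\mathcal K).
\]
In each term impose in addition that no open path off $\mathcal K$ joins $S$ to $\partial B(x,Kr)$. This event is independent of the other two and has probability at least $w$. It makes $\mathcal K$ the only cluster joining $S$ to $\partial B(x,Kr)$, so the resulting events are disjoint and contained in $E_1$. Hence $w\PP_p(E_0)\le\PP_p(E_1)$.

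Repeat the argument with the roles of the boxes exchanged, now summing over the clusters which join $S'$ to $\partial V'$ and miss $S$. This gives $w\PP_p(E_1)\le\PP_p(E_2)$.

\emph{The two-source estimate.} Let $o=7Le_1$ and $A=B(o,2\ell)$. By \eqref{eq:any} and \eqref{eq:F1},
\begin{equation}\label{eq:toA}
\PP_p(S\con\partial V,\ S\ncon A)\le Cf^{1/9},
\end{equation}
and the same holds for $S'$ and $V'$.

Let $\PP'$ be the conditional law given all edges not contained in $B(o,20\ell)$. It is a product measure, so \eqref{eq:F1} applies to it. Put $y=\PP'(S'\ncon A)$. Every path from $S$ or $S'$ to $A$ has a piece of diameter at least $\ell$ in $B(o,3\ell)$. Any two such pieces are connected with $\PP'$-probability at least $1-f$. Thus \eqref{eq:F1}, with source $S'$, gives $\PP'(S'\ncon\gamma)\le y+f^{1/3}$ for each path $\gamma$ from $S$ to $A$. Using \eqref{eq:F1} again, with source $S$,
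\[
\PP'(S\con A,\ S\ncon S')\le(y+f^{1/3})^{1/3}.
\]

The event $\{S'\con\partial V'\}$ is determined by the conditioning, and the integral of $y$ over it is at most $Cf^{1/9}$. Jensen's inequality and \eqref{eq:toA} now give $\PP_p(E_2)\le Cf^{1/27}$.
\end{proof}

\begin{thm}[Local uniqueness]\label{thm:uniq}
For $\eta>0$ and $D\ge1$ there is $C(\eta,D)$ with the following property. For every $r\ge1$ and $r'\in\{r,2r\}$ there is $L\in[Dr,\,C(\eta,D)r]$ such that
\[
\PP_p(\U(L))\ge1-\eta\qquad\text{whenever }p(r')\le p\le p(r).
\]
Also, $\sup_L\PP_p(\U(L))=1$ for each $p\in[p(1),1]$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:start} at the parameter $p(r')$, together with \eqref{eq:boot}, gives $\ell_0\in[r,Cr]$ such that $f_p(m^i\ell_0)\le2^{-2^i}$ for all $p\ge p(r')$. For $p\le p(r)$ and $\ell=m^i\ell_0\ge Kr$, the bound in Lemma~\ref{lem:uniq} is at most $Cm^{6i}2^{-2^i/27}$. Take $i$ large in terms of $\eta$ and $D$ only, and $L=100\ell$.

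For the last claim take $r=r'=1$, and use $W_p(1,K)<1$ when $p<1$. The case $p=1$ is trivial.
\end{proof}

\section{The labels on long branches}\label{sec:labels}

We use the following property of the forest.
\begin{equation}\label{eq:minimax}
\text{A branch whose endpoints are joined by a $p$-open path is itself $p$-open.}
\end{equation}
Otherwise its highest edge would be bypassed, through the rest of the branch and the $p$-open path, by edges with smaller labels.

\subsection{Counting disjoint paths}

Let $X_p(R,s)$ be the largest number of edge-disjoint $p$-open paths in $B(R)$ of diameter at least $s$. Suppose that $p\le p(r)$, $R\ge r$ and $s>2Kr$. Cover $B(R)$ by $M\le C(R/r)^3$ boxes $B(x,r)$. Each path counted joins one of them to the corresponding $\partial B(x,Kr)$. By the BK inequality \cite{BK}, such a shell has $i$ edge-disjoint open crossings with probability at most $2^{-i}$. Together with Harris's inequality this gives
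\begin{equation}\label{eq:X}
\E X_p\le M,\qquad\PP(X_p\ge k)\le M2^{-k/M},\qquad\PP(X_p=0)\ge2^{-M}.
\end{equation}

For $p<q$ let $\mathcal S(p,q,L)$ be the event that every $q$-open path in $B(3L)$ of diameter at least $L$ shares an edge with a $p$-open path in $B(3L)$ of diameter at least $L$. A path violating this could be added to any optimal $p$-open family. Therefore
\begin{equation}\label{eq:stab}
1-\PP\big(\mathcal S(p,q,L)\big)\le\E X_q(3L,L)-\E X_p(3L,L).
\end{equation}

Fix $\eta>0$ with $26\,(2\eta)^{1/41^3}\le1/2$. Say that $[p,q]$ is \emph{admissible at scale $L$} if both $\PP_p(\U(L))$ and $\PP(\mathcal S(p,q,L))$ are at least $1-\eta$. Put
\[
p_{-1}=1,\qquad p_j=\min_{0\le i\le j}p(2^i)\quad(j\ge0).
\]

\begin{lem}\label{lem:split}
For each $j\ge0$ with $p_j<p_{j-1}$, the interval $[p_j,p_{j-1}]$ can be divided into at most $C$ consecutive intervals, each admissible at some scale $L\in[2^{j-1},C2^j]$.
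\end{lem}

\begin{proof}
Let $j\ge1$ and $r=2^{j-1}$. Then $p_j=p(2r)$ and $p_{j-1}\le p(r)$. Take $L$ from Theorem~\ref{thm:uniq}, with $r'=2r$ and $D=3K$. The function $p\mapsto\E X_p(3L,L)$ is continuous and nondecreasing. By \eqref{eq:X} it is bounded on $[p_j,p_{j-1}]$ by a constant independent of $j$. Divide the interval into boundedly many parts, on each of which the function increases by at most $\eta$, and apply \eqref{eq:stab}.

For $j=0$, choose for each $p\in[p_0,1]$ a scale $L$ with $\PP_p(\U(L))>1-\eta$. By continuity and \eqref{eq:stab}, all intervals in a small neighborhood of $p$ are admissible at that scale. Compactness completes the proof.
\end{proof}

\subsection{Lowering the labels by one step}

We use a coarse graining in the manner of Pisztora \cite{P}. Let $[p,q]$ be admissible at scale $L$. For $z\in\Z^3$ put $Q_z=Lz+[0,L)^3$. Call $z$ \emph{good} if the translates by $Lz$ of $\U(L)$, at parameter $p$, and of $\mathcal S(p,q,L)$ both occur. Otherwise call it \emph{bad}. Two sites are $*$-adjacent if $|z-z'|=1$.

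A good site $z$ singles out one $p$-cluster, namely the one containing all $p$-open paths in $B(Lz,5L)$ of diameter at least $L$. The definitions give two facts.
\begin{itemize}
\item[(a)] Good sites which are $*$-adjacent single out the same cluster.
\item[(b)] If $z$ is good, every $q$-open path of diameter at least $2L$ which meets $Q_z$ contains an edge of the cluster of $z$.
\end{itemize}

Let $\mathcal B(z)$ be the set of sites which can be reached from $z$ by a $*$-path whose sites, other than $z$ itself, are bad. Sites at mutual distance more than $20$ are independent. Counting $*$-paths, we get for integers $D\ge0$
\begin{equation}\label{eq:peierls}
\PP\big(\mathcal B(z)\not\subset B(z,D)\big)\le26^D(2\eta)^{D/41^3}\le2^{-D}.
\end{equation}

\begin{lem}\label{lem:step}
Suppose that $x\in Q_z$ and $\mathcal B(z)\subset B(z,D)$. If $x$ has depth at least $(D+3)L$ in a $q$-open branch, then both edges of the branch at $x$ are $p$-open.
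\end{lem}

\begin{proof}
The exterior boundary of a finite $*$-connected set is $*$-connected \cite{DP,Ti}. Thus there is a $*$-connected set $\Sigma$ of sites, lying outside $\mathcal B(z)$ and $*$-adjacent to it, which meets every nearest-neighbor path from $z$ to infinity. All sites of $\Sigma$ are good and lie in $B(z,D+1)$. By (a) they single out one $p$-cluster.

Each of the two parts of the branch reaches a cube $Q_{z'}$ with $|z'-z|\ge D+2$. It therefore passes through a cube indexed by $\Sigma$, and by (b) it contains an edge of that cluster. Apply \eqref{eq:minimax} to the portion of the branch which begins and ends with these two edges.
\end{proof}

\subsection{Descent through the scales}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $r=2^n$. We may assume that $R/r$ is large, since otherwise the empty event will do. Divide $[p_n,1]$ into the admissible intervals of Lemma~\ref{lem:split}, for $0\le j\le n$. To an interval of generation $j$ and scale $L$ assign
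\[
D_j=\big\lfloor c_1(R/r)\,2^{(n-j)/2}\big\rfloor\qquad\text{and}\qquad t=(D_j+3)L .
\]
The sum of all the $t$ is at most $Cc_1R+Cr$. Fix $c_1$ so small that this is at most $R$ for large $R/r$.

Let $\G(r,R)$ be the event that, for each of these intervals, $\mathcal B(z)\subset B(z,D_j)$ for every $z$ whose cube meets $B(2R)$. It depends only on the labels in $B(4R)$. By \eqref{eq:peierls} its complement has probability at most
\[
C\sum_{j=0}^n(R/2^j)^3\,2^{-D_j}\le C(R/r)^3\sum_{i\ge0}8^i\,2^{-c_1(R/r)2^{i/2}}\le Ce^{-cR/r}.
\]

Let $\mathsf P(q,s)$ be the following assertion: whenever a vertex of $B(2R-s)$ has depth at least $s$ in a branch, the edges of the branch at that vertex are $q$-open. Clearly $\mathsf P(1,0)$ holds. We claim that on $\G(r,R)$, for each of our intervals $[p,q]$, the assertion $\mathsf P(q,s)$ implies $\mathsf P(p,s+t)$.

Indeed, let $x\in B(2R-s-t)$ have depth at least $s+t$. Follow the branch from $x$ in both directions until it first reaches distance $t$. Every vertex of this portion lies in $B(2R-s)$ and has depth at least $s$ in the whole branch. So the portion is $q$-open. The vertex $x$ has depth at least $t$ in it, and Lemma~\ref{lem:step} proves the claim.

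Passing through the intervals from the top down, we arrive at $\mathsf P(p_n,s)$ with $s\le R$. Since $p_n\le p(r)$, the theorem follows.
\end{proof}

\section{Crossing bounds for the forest}\label{sec:cross}

We now prove Theorem~\ref{thm:cross}. The radii in part i are denoted here by $r_1<r_2$, and $\G_z(r,R)$ is the translate of $\G(r,R)$ by $z$.

\subsection{Many crossings}

Let $k$ be large, and consider $k$ edge-disjoint branches from $B(\rho)$ to $\partial B(3\rho)$. If $\rho\le k^{1/3}$ they cannot exist, because fewer than $k$ edges leave $B(\rho)$. Otherwise put $R=\lfloor\rho/10\rfloor$ and $s=\lfloor R/2\rfloor$, and choose a power $r$ of $2$ with $k^{1/4}\le R/r<2k^{1/4}$. Cover $\partial B(2\rho)$ by at most $C$ boxes $B(z,s)$ centered on it.

Each of the branches has a piece of diameter at least $s$ in one of the boxes $B(z,R)$. All vertices of this piece have depth at least $R$, so on $\G_z(r,R)$ the piece is $p(r)$-open. Thus either one of the events $\G_z(r,R)$ fails, or one of the corresponding translates of $X_{p(r)}(R,s)$ is at least $k/C$.

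This alternative is an event determined by the labels in $\{\rho<|x|<3\rho\}$. By Theorem~\ref{thm:labels} and \eqref{eq:X}, with $M\le Ck^{3/4}$, its probability is at most $e^{-ck^{1/4}}$. Taking $\rho=4^ir_1$ and using independence, we bound the probability of $k$ crossings from $B(r_1)$ to $\partial B(r_2)$ by
\[
\exp\big(-ck^{1/4}\lfloor\log_4(r_2/r_1)\rfloor\big).
\]
This is part i for large $k$. The remaining values follow from the case $k=2$, after decreasing $c$.

\subsection{Two crossings}

We first show that with positive probability all crossing branches pass through a single finite cluster.

\begin{lem}\label{lem:pond}
For every power $r$ of $2$ there are $\rho\in[r,Cr]$ and an event $\Pi(r)$ of probability at least $c$, determined by the labels in $\{\rho\le|x|\le5\rho\}$, with the following property. On $\Pi(r)$ some $p(r)$-cluster is contained in $B(5\rho)$ and meets every branch from $B(\rho)$ to $\partial B(3\rho)$.
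\end{lem}

\begin{proof}
Take $L$ from Theorem~\ref{thm:uniq}, with $r'=r$, a small error and a large $D\ge3K$. Let $\rho=100L$. For all $z$ with $|z|=200$, require $\G_{Lz}(r,2L)$ and the translate by $Lz$ of $\U(L)$ at parameter $p(r)$. The number of these sites is an absolute constant. We can therefore fix the error and $D$, independently of $r$, so that all the requirements hold with probability at least $1/2$. They involve only labels in $\{\rho<|x|<3\rho\}$.

The sites form a $*$-connected set, so as in (a) they single out one $p(r)$-cluster $\mathcal K$. A crossing branch has a piece of diameter at least $L$ in some $B(Lz,2L)$, all of whose vertices have depth at least $2L$. This piece is $p(r)$-open, and hence lies in $\mathcal K$.

Require finally that no $p(r)$-open path joins $B(4\rho)$ to $\partial B(5\rho)$. This event is independent of the previous ones and has probability at least $c$, by \eqref{eq:X}. It confines $\mathcal K$ to $B(5\rho)$.
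\end{proof}

Let $r_2/r_1$ be large and put $R=\lfloor r_2/2\rfloor$. Choose $N\asymp\log(r_2/r_1)$ powers $r$ of $2$ whose shells $\{\rho\le|x|\le5\rho\}$ are disjoint and lie between the radii $r_1$ and $\sqrt{r_1r_2}$. Except with probability
\[
(1-c)^N+CNe^{-c\sqrt{r_2/r_1}}\le C(r_1/r_2)^{c},
\]
both $\Pi(r)$ and $\G(r,R)$ occur for one of them. We claim that two edge-disjoint branches from $B(r_1)$ to $\partial B(r_2)$ are then impossible.

Suppose that they exist, and follow each from its last vertex in the cluster $\mathcal K$ of the lemma. Both tails begin with an edge of label greater than $p(r)$. Since $\mathcal K$ is a finite cluster, $\T$ contains the minimal spanning tree of its $p(r)$-open edges. The tails therefore cannot meet outside $\mathcal K$, as that would produce a cycle in $\T$. Joining them inside $\mathcal K$ gives a branch with both ends on $\partial B(r_2)$.

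The first vertex of either tail lies in $B(5\rho)\subset B(R)$ and has depth at least $r_2-5\rho\ge R$ in this branch. Yet one of its two edges is not $p(r)$-open, which contradicts $\G(r,R)$. This completes the proof of part i.

\subsection{Thin cylinders}

Fix $D$ so large that $D>10K$ and $\PP(\G(r,R))\ge3/4$ whenever $R/r\ge D$. Call a cylinder \emph{long} if its length $\ell$ is at least a large constant $\ell_*$, and \emph{short} otherwise. We choose $\ell_*$ first, and then $\sigma$.

For a long cylinder $A$, let $z$ be a vertex nearest to its center. Put $R=\lfloor\ell/100\rfloor$ and $s=\lfloor R/2\rfloor$, and let $r$ be a power of $2$ with $D\le R/r<2D$. Let $E$ be the event that $A\cap B(z,R)$ contains a $p(r)$-open path of diameter at least $s$. A branch traversing $A$ has a piece of this diameter in $A\cap B(z,R)$, all of whose vertices have depth at least $R$. A traversal thus implies $E\cup\G_z(r,R)^c$.

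Translate $A\cap B(z,R)$ along the coordinate direction least aligned with the axis of $A$. This produces at least $c\min(\ell,1/\sigma)$ disjoint lattice translates inside $B(z,2R)$. By \eqref{eq:X},
\[
c\min(\ell,1/\sigma)\,\PP(E)\le\E X_{p(r)}(2R,s)\le CD^3 .
\]
For large $\ell_*$ and small $\sigma$, the event $E\cup\G_z(r,R)^c$ therefore has probability at most $1/2$. It is determined by the labels in $B(z,4R)$, and these boxes are disjoint for well separated cylinders. So $j$ long cylinders are all traversed with probability at most $2^{-j}$.

For short cylinders require also $\sigma\ell_*\le1/10$. The axis has length at least $1$, so it contains a point at Euclidean distance at least $1/3$ from $\Z^3$. The cross-section through that point meets at most one lattice edge, and a traversal must use that edge. By separation, each edge arises in this way from at most two cylinders. Hence $j$ traversals force at least $j/2$ specified edges to belong to $\T$.

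Choose a unit square through each of these edges. At least $cj$ of the squares can be taken edge-disjoint. An edge is the highest of its square with probability $1/4$, and in that case it is not in $\T$. So $j$ short cylinders are all traversed with probability at most $(3/4)^{cj}$.

At least half of any family of cylinders are of one kind, and part ii follows. \qed

\section{The scaling limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Separate segments of a branch are edge-disjoint, and Euclidean shells are comparable to cubic ones. Theorem~\ref{thm:cross} therefore says that each system $\F_\delta^n$ satisfies {\bf H1}, with $\lambda(1)=0$, and {\bf H2}.

We use the following conclusions of \cite[Theorems 1.1--1.3]{AB}. Under {\bf H1} the laws are tight. Every limit is a compact set of curves which are H\"older continuous with each exponent below $1/(d-\lambda(1))$ and have Hausdorff dimension at most $d-\lambda(2)$. Under {\bf H2} its nonconstant curves have dimension at least some $d_{\min}>1$, determined by the constants in that hypothesis. A diagonal argument in $n$ now gives the convergent subsequence and part i. For the rest of the proof we realize the convergence almost surely.

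\emph{Part ii.} Suppose that there are no two edge-disjoint branches from $B(r_1)$ to $\partial B(r_2)$. All components of $\T$ are infinite, so each vertex of $B(r_1)$ starts a branch which ends at its first visit to $\partial B(r_2)$. Any two of these branches share an edge. Hence all vertices of $B(r_1)$ are joined by branches inside $B(r_2)$.

Fix $m<n$. With probability at least $1-C(m/n)^{\lambda(2)}$, it follows that for infinitely many $\delta$ in the subsequence all lattice points of $[-m,m]^3$ are joined by curves of $\F^n_\delta$. Since $\F^n$ is compact, all points of $[-m,m]^3$ are then joined by curves of $\F^n$. Let $n\to\infty$, and then $m\to\infty$.

\emph{Part iii.} Let $\varepsilon$ be small, and consider the cubic shells with radii $\varepsilon$ and $\sqrt\varepsilon$ around $x$ and around $y$. Except with probability $C\varepsilon^{\lambda(2)/2}$, uniformly in small $\delta$, neither shell has two edge-disjoint crossings in $\delta\T$. By Menger's theorem all crossings of the first shell then use one edge $e_x$, and all crossings of the second use one edge $e_y$.

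A branch between the two inner cubes stays in the outer cube around $x$ until it reaches $e_x$. It stays in the outer cube around $y$ after it leaves $e_y$. In between it follows the unique branch joining these two edges. Any two such branches are therefore within distance $C\sqrt\varepsilon$ as curves.

Passing to the limit, we find that $\F^n$ contains two curves from $x$ to $y$ at distance more than $C\sqrt\varepsilon$ with probability at most $C\varepsilon^{\lambda(2)/2}$. Let $\varepsilon\to0$. The sets $\F^n$ increase with $n$, so the curve is unique in $\F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and A.~Burchard, ``H\"older regularity and dimension bounds for random curves,'' \emph{Duke Math. J.} {\bf 99}, 419 (1999).

\bibitem{CMB} M.~Cieplak, A.~Maritan and J.~R. Banavar, ``Optimal paths and domain walls in the strong disorder limit,'' \emph{Phys. Rev. Lett.} {\bf 72}, 2320 (1994).

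\bibitem{CCN} J.~T. Chayes, L.~Chayes and C.~M. Newman, ``The stochastic geometry of invasion percolation,'' \emph{Commun. Math. Phys.} {\bf 101}, 383 (1985).

\bibitem{LPS} R.~Lyons, Y.~Peres and O.~Schramm, ``Minimal spanning forests,'' \emph{Ann. Probab.} {\bf 34}, 1665 (2006).

\bibitem{ABNW} M.~Aizenman, A.~Burchard, C.~M. Newman and D.~B. Wilson, ``Scaling limits for minimal and random spanning trees in two dimensions,'' \emph{Random Structures Algorithms} {\bf 15}, 319 (1999).

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, ``The scaling limits of the minimal spanning tree and invasion percolation in the plane,'' \emph{Ann. Probab.} {\bf 46}, 3501 (2018).

\bibitem{F} Y.~Feng, ``Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher,'' arXiv:2612.24674.

\bibitem{GLZ} H.~Guo, X.~Li and Y.~Zeng, ``Quasi-multiplicativity and scaling relations in three-dimensional critical percolation,'' arXiv:2612.50439.

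\bibitem{GM} G.~R. Grimmett and J.~M. Marstrand, ``The supercritical phase of percolation is well behaved,'' \emph{Proc. Roy. Soc. London A} {\bf 430}, 439 (1990).

\bibitem{KN} G.~Kozma and S.~Nitzan, ``A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality,'' arXiv:2401.12397.

\bibitem{BK} J.~van den Berg and H.~Kesten, ``Inequalities with applications to percolation and reliability,'' \emph{J. Appl. Probab.} {\bf 22}, 556 (1985).

\bibitem{P} A.~Pisztora, ``Surface order large deviations for Ising, Potts and percolation models,'' \emph{Probab. Theory Related Fields} {\bf 104}, 427 (1996).

\bibitem{DP} J.-D. Deuschel and A.~Pisztora, ``Surface order large deviations for high-density percolation,'' \emph{Probab. Theory Related Fields} {\bf 104}, 467 (1996).

\bibitem{Ti} \'A.~Tim\'ar, ``Boundary-connectivity via graph theory,'' \emph{Proc. Amer. Math. Soc.} {\bf 141}, 475 (2013).

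\end{thebibliography}

\end{document}
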